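# Craig Interpolation for Guarded Ordered Logics: A Short Proof and a Counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Bednarczyk and Jaakkola (MFCS 2022) states that the infix, prefix and suffix variants of the guarded fragment have the Craig Interpolation Property (CIP). Their proof builds a model through an infinite sequence of completions and repairs.

We give a short proof for the infix and prefix variants, in which the model is defined directly on pairs of elements. The argument also covers the unguarded ordered fragment and yields Lyndon interpolation.

The remaining case cannot be proved, because it is false. We refute CIP for the suffix variant, the guarded fluted fragment, with a pair of two-element structures.

## 1 Introduction

A logic has the *Craig Interpolation Property* (CIP) if every entailment $\varphi\models\psi$ between its formulae passes through a formula of the logic that uses only the symbols common to $\varphi$ and $\psi$. Decidable fragments of first-order logic differ in this respect. The guarded fragment $\mathsf{GF}$ [1] lacks CIP, whereas its two-variable part [10], its uniform one-dimensional part [11] and the guarded negation fragment [2] have it.

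This paper concerns *ordered logics*, in which the arguments of an atom must follow the order of quantification. Under quantifiers for $x_1,\dots,x_n$, the arguments form a prefix of this sequence in the ordered fragment $\mathsf L_{\rm pre}$ [8], a suffix in the fluted fragment $\mathsf L_{\rm suf}$ [13], and an infix in the forward fragment $\mathsf L_{\rm inf}$ [3]. Intersecting these logics with $\mathsf{GF}$ gives $\mathsf G_{\rm pre}$, $\mathsf G_{\rm suf}$ and $\mathsf G_{\rm inf}$. For example,

$$\forall x_1\forall x_2\forall x_3\,\big(\mathrm{recommends}(x_1,x_2,x_3)\to \mathrm{knows}(x_1,x_2)\wedge\mathrm{appliesTo}(x_2,x_3)\big)$$

belongs to $\mathsf G_{\rm inf}$. Deleting the second conjunct puts it in $\mathsf G_{\rm pre}$, and deleting the first puts it in $\mathsf G_{\rm suf}$.

Bednarczyk and Jaakkola [4] showed that CIP fails for $\mathsf L_{\rm suf}$ and $\mathsf L_{\rm inf}$ and holds for $\mathsf L_{\rm pre}$. Their main result [4, Thm. 13], since quoted in [5], asserts CIP for all three guarded logics. Its proof passes to normal forms, unravels two models into forests, and then alternates infinitely often between completing types and attaching subtrees, while maintaining five invariants. We know of no other proof.

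According to Ding [6], recent work of Yin establishes uniform interpolation for the ordered fragment, and gives modal translations and Łoś–Tarski theorems for the guarded fluted and forward fragments. We know that work only from Ding's summary and cannot exclude an overlap with it.

### 1.1 Our results

We first show that [4, Thm. 13] needs a correction: **$\mathsf G_{\rm suf}$ does not have CIP** (Theorem 2). We then prove the rest of that theorem in full: **$\mathsf G_{\rm inf}$ and $\mathsf G_{\rm pre}$ have CIP**, for arbitrary arities and for formulae with free variables (Theorems 8 and 10). The case of $\mathsf L_{\rm pre}$ is proved along with $\mathsf G_{\rm pre}$. Apart from a standard compactness step, the proof consists of one definition, one extension lemma and an induction on formulae. It needs no normal form, unravelling or limit construction, and it uses no result of [4].

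In Section 3.5 we record what remains true for $\mathsf G_{\rm suf}$. We also obtain Lyndon interpolation, which for the guarded logics was posed as a question in [4].

Our model is a variant of the zig-zag product, a standard tool for interpolation in modal logic [1, 12]. The closest constructions are those of Hoogland and Marx [10] and Jaakkola [11]. Roughly, they let a non-shared relation hold of a tuple of pairs if it holds on its own side, and if the two sides are bisimilar whenever the tuple is guarded by a shared relation. Such products were considered unsuitable for ordered logics in [4]. Our contribution is the adjustment that makes them work: we impose the condition on *every affix* of the tuple, and already when that affix is a *prefix* of a tuple in a shared relation. Tuples can then be extended one element at a time. The extension follows the longest relevant overlap, a device that also appears in Step I of the construction in [4].

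## 2 Preliminaries

Signatures are relational, there is no equality, and domains are non-empty. We allow $\top$ and $\bot$. The set of relation symbols in $\varphi$ is $\mathsf{sig}(\varphi)$. Writing $\varphi(\bar x)$ means that the free variables of $\varphi$ are among $\bar x$.

We use two textbook results [9]: the Compactness Theorem, and the fact that every structure has an $\omega$-saturated elementary extension. A structure is *$\omega$-saturated* if every set of formulae in one free variable, over finitely many parameters, is satisfied in it as soon as each finite subset is.

**Tuples.** We write $\bar x_{i\ldots j}$ for $x_i,\dots,x_j$, and denote concatenation by juxtaposition. An *infix* of a tuple is a contiguous part of it. The word *affix* stands for prefix, suffix or infix, according to the logic under discussion. Every tuple has itself and the empty tuple $\epsilon$ among its affixes.

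**Logics.** We follow [4]. The sets $\mathsf L_{\rm affix}(n)$, for $n\ge 0$, are the least sets such that:

- $\mathsf L_{\rm affix}(n)$ contains $\top$, $\bot$ and all atoms $R(\bar z)$ with $\bar z$ an affix of $\bar x_{1\ldots n}$, and is closed under Boolean connectives;
- if $\theta\in\mathsf L_{\rm affix}(n+1)$, then $\exists x_{n+1}\theta$ and $\forall x_{n+1}\theta$ are in $\mathsf L_{\rm affix}(n)$;
- for prefixes and infixes, $\mathsf L_{\rm affix}(n)\subseteq\mathsf L_{\rm affix}(n+1)$, so variables may be requantified.

(In [4] the last inclusion holds up to a double negation.)

In $\mathsf{GF}$, quantifiers occur only in the forms $\exists\bar y(\alpha\wedge\theta)$ and $\forall\bar y(\alpha\to\theta)$, where the *guard* $\alpha$ is an atom containing all free variables of $\theta$, or in the forms $\exists y\,\theta(y)$ and $\forall y\,\theta(y)$. We abbreviate $\exists\bar y(\alpha\wedge\top)$ to $\exists\bar y\,\alpha$. Finally, $\mathsf G_{\rm affix}(n):=\mathsf L_{\rm affix}(n)\cap\mathsf{GF}$.

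A *window* is an affix of some $\bar x_{1\ldots n}$. In inductions we read $\forall$ as $\neg\exists\neg$ and drop vacuous quantifiers. We need two facts about the syntax.

- **(S1)** Every formula is a Boolean combination of atoms on windows and of formulae $\exists\bar y\,\theta$, where the free variables of $\theta$ form a window $\bar z\bar y$. In the guarded logics, either $\theta$ has the form $R(\bar z\bar y)\wedge\theta'$, or $\bar z\bar y$ is a single variable.
- **(S2)** Adding $d\geq0$ to all variable indices maps $\mathsf G_{\rm inf}(m)$ into $\mathsf G_{\rm inf}(m+d)$, and likewise for $\mathsf G_{\rm suf}$.

Both are read off the definitions. In (S1), the quantified variables end the window because $x_m$ can be quantified only in a formula whose free variables have index at most $m$.

## 3 Craig Interpolation

Let $\mathsf L$ be one of our logics, let $\varphi(\bar x),\psi(\bar x)\in\mathsf L(n)$ with $\bar x$ among $x_1,\dots,x_n$, and put $\sigma:=\mathsf{sig}(\varphi)\cap\mathsf{sig}(\psi)$. Call a formula *shared* if it uses only symbols from $\sigma$. An *interpolant* is a shared $\chi(\bar x)\in\mathsf L(n)$ with $\varphi\models\chi\models\psi$. The logic $\mathsf L$ has CIP if an interpolant exists whenever $\varphi\models\psi$.

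The following lemma is standard.

**Lemma 1.** *If $\varphi$ and $\psi$ have no interpolant, then there are $\omega$-saturated structures $\mathfrak A\models\varphi(\bar a)$ and $\mathfrak B\models\neg\psi(\bar b)$ such that $\bar a$ and $\bar b$ satisfy the same shared formulae $\chi(\bar x)\in\mathsf L(n)$.*

*Proof.* Let $\Lambda$ be the set of shared formulae $\chi(\bar x)\in\mathsf L(n)$, and let $\Gamma\subseteq\Lambda$ consist of those entailed by $\varphi$. No finite conjunction from $\Gamma$ entails $\psi$, as it would be an interpolant. By compactness, some $\mathfrak B,\bar b$ satisfies $\Gamma\cup\{\neg\psi\}$.

Let $\Delta\subseteq\Lambda$ consist of the formulae false of $\bar b$. No finite disjunction from $\Delta$ follows from $\varphi$, as it would lie in $\Gamma$. By compactness, some $\mathfrak A,\bar a$ satisfies $\varphi$ and falsifies every member of $\Delta$. Thus each member of $\Lambda$ true of $\bar a$ is true of $\bar b$. The converse follows by taking negations. Now pass to $\omega$-saturated elementary extensions. ∎

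### 3.1 Disproving CIP in $\mathsf G_{\rm suf}$

The suffix logic cannot say that the middle element of a triple has a given property. With an auxiliary binary symbol, however, it can enforce either this statement or its negation.

**Theorem 2.** *$\mathsf G_{\rm suf}$ does not have CIP, even for three-variable sentences.*

*Proof.* Consider the $\mathsf G_{\rm suf}$-sentences

$$\varphi:=\exists x_1\exists x_2\,\big(G(x_1,x_2)\wedge P(x_2)\wedge\exists x_3\,R(x_1,x_2,x_3)\big),$$

$$\psi:=\forall x_1\forall x_2\forall x_3\,\big(R(x_1,x_2,x_3)\to S(x_2,x_3)\big)\;\wedge\;\forall x_1\,\big(P(x_1)\to\neg\exists x_2\,S(x_1,x_2)\big).$$

The first implies that some $R$-triple has its middle element in $P$, and the second implies that none has. Hence $\varphi\models\neg\psi$. The common symbols are $P$ and $R$.

Writing tuples as words, define two structures with domain $\{0,1\}$:

$$\mathfrak A:\ P=\{1\},\ R=\{011\},\ G=\{01\};\qquad\mathfrak B:\ P=\{1\},\ R=\{001\},\ S=\{01\}.$$

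Then $\mathfrak A\models\varphi$ and $\mathfrak B\models\psi$, so an interpolant would be true in $\mathfrak A$ and false in $\mathfrak B$. Let

$$Z:=\{(\epsilon,\epsilon),\ (0,0),\ (1,1),\ (11,01),\ (011,001)\}.$$

We claim that $\mathfrak A\models\theta(\bar c)$ iff $\mathfrak B\models\theta(\bar d)$, whenever $\theta(\bar z)\in\mathsf G_{\rm suf}(n)$ uses only $P$ and $R$, the tuple $\bar z$ is a suffix of $\bar x_{1\ldots n}$, and $(\bar c,\bar d)\in Z$ has length $|\bar z|$. The case of sentences rules out an interpolant.

We argue by induction on $\theta$. The free variables of $\theta$ form a suffix of $\bar z$, and $Z$ is closed under suffixes, so we may assume that $\bar z$ lists exactly the free variables. Atoms and Boolean connectives are immediate.

If $\theta$ starts with a quantifier that is unguarded or guarded by $P$, it is a sentence $\exists y\,\theta'(y)$. Apply the induction hypothesis to $(0,0)$ and $(1,1)$.

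Otherwise $\theta=\exists\bar y(R(\bar z\bar y)\wedge\theta')$ with $|\bar z|\le2$, and there are two cases.

- If $(\bar c,\bar d)$ is $(\epsilon,\epsilon)$ or $(0,0)$, the unique extensions satisfying the guard are $011$ and $001$. The induction hypothesis applies to this pair.
- If $(\bar c,\bar d)$ is $(1,1)$ or $(11,01)$, neither side has an extension satisfying the guard. So $\theta$ is false on both sides. ∎

**Remark 3.** The set $Z$ is also a $\mathsf G_{\rm suf}[\{P,R\}]$-bisimulation in the sense of [4, Section 3]. The example shows where the proof in [4, Section 4.3] fails for suffixes. Invariant (a) there requires a single map $\mathsf{wit}_{\mathfrak B}$ on elements that sends both singletons and $R$-triples to bisimilar tuples of $\mathfrak B$. A middle element lying in $P$ would have to be sent to a middle element lying in $P$, and no model of $\psi$ has one.

### 3.2 Safe tuples

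From now on $\mathsf L$ is $\mathsf G_{\rm inf}$, $\mathsf G_{\rm pre}$ or $\mathsf L_{\rm pre}$. Suppose that $\varphi(\bar x),\psi(\bar x)\in\mathsf L(n)$ have no interpolant, and take $\mathfrak A,\bar a$ and $\mathfrak B,\bar b$ from Lemma 1, both interpreting all symbols of $\varphi$ and $\psi$. To prove CIP it suffices to construct a model of $\varphi\wedge\neg\psi$.

The letters $u,v,w$ denote tuples over $A\times B$. The two projections of $u$ are $\pi_Au$ and $\pi_Bu$.

**Definition 4.**

- A tuple $u$ of length $m$ is *matched* if $\pi_Au$ and $\pi_Bu$ satisfy the same shared formulae of $\mathsf L(m)$.
- A tuple in $\mathfrak A$ or $\mathfrak B$ is *visible* if it has length at most one, or is a prefix of a tuple in some relation $R\in\sigma$ of that structure. For $\mathsf L_{\rm pre}$, all tuples count as visible.
- A tuple $u$ is *$A$-safe* if every affix $v$ of $u$ with $\pi_Av$ visible is matched. It is *$B$-safe* if the same holds with $\pi_B$.

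Prefixes of visible tuples are visible, and affixes of $A$-safe tuples are $A$-safe. Affixes of matched tuples are matched, using (S2) in the infix case. Hence matched tuples are both $A$-safe and $B$-safe.

Let $s$ be the assignment that sends each variable of $\bar x$ to the pair of its values in $\bar a$ and $\bar b$. By Lemma 1, again with (S2) in the infix case,

$$s(\bar z)\text{ is matched for every window }\bar z\text{ made of variables from }\bar x.\tag{1}$$

In particular, $\epsilon$ is matched.

The next lemma is the heart of the proof.

**Lemma 5.** *If $u$ is $A$-safe and $a\in A$, then $u(a,b)$ is $A$-safe for some $b\in B$. The same holds with $A$ and $B$ exchanged.*

*Proof.* The new affixes of $u(a,b)$ have the form $v(a,b)$, where $v$ is a suffix of $u$ in the infix case and $v=u$ in the prefix cases. If $(\pi_Av)a$ is visible for no such $v$, any $b$ will do. Otherwise take the longest $v$ for which it is visible, and let $m:=|v|$. Every new affix with a visible $A$-projection is an affix of $v(a,b)$, so it suffices to make $v(a,b)$ matched.

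The tuple $v$ is an affix of $u$, and $\pi_Av$ is visible because it is a prefix of a visible tuple. Hence $v$ is matched.

Let $\Theta$ be the set of shared formulae of $\mathsf L(m+1)$ true of $(\pi_Av)a$, and let $\theta\in\Theta$. If $m=0$ or $\mathsf L=\mathsf L_{\rm pre}$, consider the formula $\exists x_{m+1}\theta$. Otherwise, $(\pi_Av)a$ is a prefix of a tuple in $R^{\mathfrak A}$ for some $R\in\sigma$ of arity $k$, and we consider

$$\exists\bar x_{m+1\ldots k}\,\big(R(\bar x_{1\ldots k})\wedge\theta(\bar x_{1\ldots m+1})\big).\tag{2}$$

In both cases we have a shared formula of $\mathsf L(m)$ that is true of $\pi_Av$, and therefore of $\pi_Bv$. So $\mathfrak B\models\theta((\pi_Bv)b)$ for some $b$.

Since $\Theta$ is closed under conjunction and $\mathfrak B$ is $\omega$-saturated, a single $b$ works for all $\theta\in\Theta$. As shared formulae are closed under negation, $v(a,b)$ is matched. The second statement is symmetric. ∎

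This argument does not apply to $\mathsf G_{\rm suf}$, because (2) need not be fluted when $k>m+1$.

For each relation symbol $R$, define

$$R_A:=\{u\mid u\text{ is }A\text{-safe and }\pi_Au\in R^{\mathfrak A}\},\qquad R_B:=\{u\mid u\text{ is }B\text{-safe and }\pi_Bu\in R^{\mathfrak B}\}.$$

**Lemma 6.** *If $R\in\sigma$, then $R_A=R_B$.*

*Proof.* Let $u\in R_A$. Then $\pi_Au$ is visible, so $u$ is matched. Hence $u$ is $B$-safe and $\pi_Bu\in R^{\mathfrak B}$. The other inclusion is symmetric. ∎

### 3.3 Proving CIP in $\mathsf G_{\rm inf}$

Let $U\subseteq A\times B$ be the set of matched pairs. It is non-empty by Lemma 5 applied to $\epsilon$. Each entry of a tuple is an infix of length one, so all $A$-safe and all $B$-safe tuples are tuples over $U$. Let $\mathfrak U_A$ and $\mathfrak U_B$ be the structures with domain $U$ that interpret each $R$ as $R_A$ and as $R_B$, respectively.

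**Lemma 7.** *Let $\bar z$ be a window, $\theta(\bar z)$ a $\mathsf G_{\rm inf}$-formula, and $u$ an $A$-safe tuple of length $|\bar z|$. Then $\mathfrak U_A\models\theta(u)$ iff $\mathfrak A\models\theta(\pi_Au)$. The same holds for $B$.*

*Proof.* We use induction on $\theta$; Boolean connectives are immediate. In the other cases of (S1) we may pass to an infix of $u$ and assume that $\bar z$ lists exactly the free variables. For atoms, the claim is then the definition of $R_A$.

Let $\theta=\exists\bar y\,\theta'(\bar z\bar y)$. If $\mathfrak U_A\models\theta'(uw)$, then $uw$ is $A$-safe: it lies in $R_A$ for the guard $R$, or it is a single matched pair. By induction, $\pi_Aw$ is a witness in $\mathfrak A$.

Conversely, let $\bar c$ be a witness in $\mathfrak A$. Applying Lemma 5 once for each entry of $\bar c$ gives $w$ such that $\pi_Aw=\bar c$ and $uw$ is $A$-safe. By induction, $w$ is a witness in $\mathfrak U_A$. ∎

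**Theorem 8.** *$\mathsf G_{\rm inf}$ has CIP.*

*Proof.* By (1), the assignment $s$ takes values in $U$. By (S1), both $\varphi$ and $\psi$ are Boolean combinations of formulae whose free variables form windows within $\bar x$. Thus (1) and Lemma 7 give $\mathfrak U_A,s\models\varphi$ and $\mathfrak U_B,s\models\neg\psi$.

The two structures have the same domain and agree on $\sigma$, by Lemma 6. Interpreting the symbols of $\varphi$ as in $\mathfrak U_A$ and those of $\psi$ as in $\mathfrak U_B$ therefore gives a model of $\varphi\wedge\neg\psi$. ∎

### 3.4 Proving CIP in $\mathsf G_{\rm pre}$ and $\mathsf L_{\rm pre}$

In the prefix logics, only the first entry of an $A$-safe tuple has to be a matched pair. We therefore take the domain $U:=A\times B$ and let each tuple imitate a safe one.

Call a tuple *safe* if it is $A$-safe or $B$-safe. Safe tuples are closed under prefixes, and each has a safe one-element extension by Lemma 5. Define $u^\circ$ recursively. Put $\epsilon^\circ:=\epsilon$. For $p\in U$, let $(up)^\circ$ be $u^\circ p$ if that tuple is safe, and a fixed safe one-element extension of $u^\circ$ otherwise.

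Then $u^\circ$ is safe and has the same length as $u$, and the map $u\mapsto u^\circ$ commutes with taking prefixes. Induction on $|w|$ also gives

$$(uw)^\circ=u^\circ w\quad\text{whenever }u^\circ w\text{ is safe.}\tag{3}$$

Let $\mathfrak U_A$ interpret each $R$ as $\{u\mid u^\circ\in R_A\}$, and define $\mathfrak U_B$ likewise.

**Lemma 9.** *Let $\theta(\bar x_{1\ldots m})$ be an $\mathsf L$-formula, and let $u\in U^m$ be such that $u^\circ$ is $A$-safe. Then $\mathfrak U_A\models\theta(u)$ iff $\mathfrak A\models\theta(\pi_Au^\circ)$. The same holds for $B$.*

*Proof.* We use induction on $\theta$. Passing to a prefix of $u$, we may assume that the free variables are exactly $\bar x_{1\ldots m}$. Atoms and Boolean connectives are again immediate. Let $\theta=\exists\bar y\,\theta'$.

Suppose that $\mathfrak U_A\models\theta'(uw)$. The tuple $(uw)^\circ$ extends $u^\circ$, and we check that it is $A$-safe. If there is a guard $R$, it lies in $R_A$. If there is none, it has length one or $\mathsf L=\mathsf L_{\rm pre}$. Both of its projections are then visible, so, being safe, it is matched. By induction, $\mathfrak A\models\theta'(\pi_A(uw)^\circ)$, which provides a witness in $\mathfrak A$.

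Conversely, let $\bar c$ be a witness in $\mathfrak A$. Lemma 5 gives $w$ such that $\pi_Aw=\bar c$ and $u^\circ w$ is $A$-safe. By (3) and induction, $w$ is a witness in $\mathfrak U_A$. ∎

**Theorem 10.** *$\mathsf G_{\rm pre}$ and $\mathsf L_{\rm pre}$ have CIP.*

*Proof.* By (1) and (3), we have $s(\bar z)^\circ=s(\bar z)$ for every window $\bar z$ within $\bar x$. So Lemma 9 gives $\mathfrak U_A,s\models\varphi$ and $\mathfrak U_B,s\models\neg\psi$. The two structures agree on $\sigma$ by Lemma 6, and they combine as before into a model of $\varphi\wedge\neg\psi$. ∎

### 3.5 Two consequences

The proof of CIP is complete. We now return to $\mathsf G_{\rm suf}$. By Theorem 2, the arity bound in the next statement is optimal.

**Corollary 11.** *Every entailment between $\mathsf G_{\rm suf}$-formulae has an interpolant in $\mathsf G_{\rm inf}$. For sentences whose common symbols have arity at most two, it has one in $\mathsf G_{\rm suf}$.*

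*Proof.* The first claim follows from Theorem 8, since $\mathsf G_{\rm suf}(n)\subseteq\mathsf G_{\rm inf}(n)$.

For the second, consider symbols of arity at most two. We show by induction that every $\mathsf G_{\rm inf}$-sentence has an equivalent in $\mathsf G_{\rm suf}(0)$, and that every $\mathsf G_{\rm inf}$-formula with one free variable has an equivalent in $\mathsf G_{\rm suf}(1)$ once that variable is renamed to $x_1$. By (S2), these equivalents can be used at any higher level.

A block of two quantifiers is an unguarded quantifier followed by a guarded one. So the only non-trivial case is $\exists x_{i+1}(R(x_i,x_{i+1})\wedge\theta)$. Here $\theta$ is a Boolean combination of atoms on $(x_i,x_{i+1})$ and of formulae with at most one free variable. Move those whose only free variable is $x_i$ outside the quantifier, by a case distinction on their truth values. Renaming $x_i,x_{i+1}$ to $x_1,x_2$ and substituting the inductive equivalents gives a guarded fluted formula. ∎

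Finally, we take polarities into account. One-directional products of this kind are familiar from modal logic; see for instance [7].

**Theorem 12.** *In Theorems 8 and 10, the interpolant can be chosen so that every symbol occurring positively (negatively) in it occurs positively (negatively) in both $\varphi$ and $\psi$.*

*Proof.* Let $\sigma^+$ be the set of symbols occurring positively in both formulae, and $\sigma^-$ the set of those occurring negatively in both. We change three definitions.

- A formula is *shared* if its positively occurring symbols are in $\sigma^+$ and its negatively occurring symbols are in $\sigma^-$.
- A tuple $u$ is *matched* if every shared formula true of $\pi_Au$ is true of $\pi_Bu$.
- *Visibility* refers to $\sigma^+$ in $\mathfrak A$ and to $\sigma^-$ in $\mathfrak B$.

The proofs of Lemmas 1 and 5 used closure under negation only to turn this one-directional agreement into an equivalence. They therefore yield (1) and Lemma 5 for the new notions. When $A$ and $B$ are exchanged, the negations of shared formulae play the role of the shared formulae. Lemmas 7 and 9 are unaffected, so $\mathfrak U_A,s\models\varphi$ and $\mathfrak U_B,s\models\neg\psi$. The proof of Lemma 6 now gives

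$$R^{\mathfrak U_A}\subseteq R^{\mathfrak U_B}\ \text{ for }R\in\sigma^+,\qquad R^{\mathfrak U_B}\subseteq R^{\mathfrak U_A}\ \text{ for }R\in\sigma^-.$$

Define $\mathfrak U$ on $U$ as follows. Put into $R^{\mathfrak U}$ the tuples of $R^{\mathfrak U_A}$ if $R$ occurs positively in $\varphi$, the tuples of $R^{\mathfrak U_B}$ if $R$ occurs negatively in $\psi$, and nothing else.

In passing from $\mathfrak U_A$ to $\mathfrak U$, relations occurring positively in $\varphi$ can only grow. By the second inclusion, those occurring negatively in $\varphi$ can only shrink. Hence $\mathfrak U,s\models\varphi$ by monotonicity. Symmetrically, the first inclusion gives $\mathfrak U,s\models\neg\psi$. ∎

## 4 Conclusions

Interpolation for $\mathsf G_{\rm inf}$, $\mathsf G_{\rm pre}$ and $\mathsf L_{\rm pre}$ follows from a product construction, once tuples are required to be matched on all their visible affixes. The construction depends on being able to describe a proper prefix of a guarded tuple. The logic $\mathsf G_{\rm suf}$ lacks this ability, and CIP fails for it. Together with the negative results of [4], this shows that exactly these three of the six ordered logics have CIP.

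We leave two questions.

1. Our proof uses compactness and gives no bound on the size of interpolants. What is the optimal bound?
2. How hard is it to decide whether a given entailment in $\mathsf G_{\rm suf}$ has an interpolant in $\mathsf G_{\rm suf}$?

## References

1. H. Andréka, I. Németi and J. van Benthem. Modal languages and bounded fragments of predicate logic. *Journal of Philosophical Logic* 27(3):217–274, 1998.
2. V. Bárány, M. Benedikt and B. ten Cate. Some model theory of guarded negation. *Journal of Symbolic Logic* 83(4), 2018.
3. B. Bednarczyk. Exploiting forwardness: satisfiability and query-entailment in forward guarded fragment. *JELIA*, 2021.
4. B. Bednarczyk and R. Jaakkola. Towards a model theory of ordered logics: expressivity and interpolation. *MFCS 2022*, LIPIcs 241, 15:1–15:14. Extended version: arXiv:2206.11751.
5. B. ten Cate and J. Comer. Craig interpolation for decidable first-order fragments. *Logical Methods in Computer Science* 21(3), 22:1–22:23, 2025.
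6. Y. Ding. Preservation and definability for the fluted fragment. arXiv:2607.12970, 2026.
7. L. Dvorkin. Monotonicity versus positivity in modal logics. arXiv:2602.02837, 2026.
8. A. Herzig. A new decidable fragment of first order logic. *Third Logical Biennial Summer School and Conference in Honour of S. C. Kleene*, 1990.
9. W. Hodges. *A Shorter Model Theory*. Cambridge University Press, 1997.
10. E. Hoogland and M. Marx. Interpolation and definability in guarded fragments. *Studia Logica* 70(3):373–409, 2002.
11. R. Jaakkola. Uniform guarded fragments. *FoSSaCS*, 2022. arXiv:2110.03821.
12. M. Marx. *Algebraic Relativization and Arrow Logic*. PhD thesis, University of Amsterdam, 1995.
13. W. V. Quine. Algebraic logic and predicate functors. In *The Ways of Paradox and Other Essays*, revised edition. Harvard University Press, 1976.
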